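\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\rmd{{\rm d}}
\def\vk{\varkappa}
\def\sg{\sigma}
\def\mg{\mathfrak{g}}
\def\mh{\mathfrak{h}}
\def\so{\mathfrak{so}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cT{\mathcal{T}}
\newcommand{\bb}[1]{\langle #1 \rangle}
\newcommand{\tl}[1]{{\tilde #1}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\title{Non-degeneracy of gyroscopic forces in the dynamics of a multidimensional rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.P.\,Kharlamov showed that a rigid body in an axially symmetric field reduces, at non-zero momentum, to a system on the 2-sphere whose form of gyroscopic forces vanishes nowhere. We find the exact counterpart of this theorem in every dimension. For a body in $\bR^n$ and a field symmetric under a maximal torus of $SO(n)$, the top power of the form is calculated explicitly. The form is proved to be everywhere non-degenerate if and only if the momentum is regular and the ratios of its consecutive frequencies exceed an explicit function of the two largest and two smallest eigenvalues of the mass tensor. For arbitrary symmetry groups, we find all momenta for which the form is non-degenerate for every body, in which case it is K\"ahler, and all momenta for which this holds for every body with a given pinching of the mass tensor.
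\end{abstract}

\section{Introduction}
Reduction of a natural system with symmetry at a non-zero momentum produces gyroscopic forces, described by a closed 2-form $\vk$ on the reduced configuration space. Kharlamov \cite{Kh} developed this construction for one-parameter groups and applied it to a rigid body with a fixed point. He calculated $\vk$ and found that, by the triangle inequalities for the moments of inertia, it has no zeros. Hence the reduced trajectories have no inflection points. Systems of this type on the sphere were later studied by variational methods, starting with \cite{NovSh}.

The reduction theorem itself is known for general groups \cite{Satzer,Abra,Kummer}, but it says nothing about the rank of $\vk$. In Weinstein's terminology \cite{Wein}, non-degeneracy of $\vk$ means that the mechanical connexion is fat at the given momentum. The closest result known to us in higher dimensions is due to Lerman \cite{Lerman}: the canonical invariant connexion over a coadjoint orbit of a compact group is fat off certain walls of the Weyl chambers. In mechanical terms this is the case of a spherical body. Motion under invariant gyroscopic forces on such orbits, and its relation to special multidimensional tops, is studied in \cite{BolJov,DGJ}. For a general body the connexion is not homogeneous, and the rank of $\vk$ may change from point to point.

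In this article we consider a body in $\bR^n$, $n\ge3$, with an arbitrary mass tensor having the eigenvalues $J_1\ge\dots\ge J_n>0$. The rotations about the vertical are replaced by a maximal torus, and the momentum has $\ell=[n/2]$ components $k_1\ge\dots\ge k_\ell\ge0$. We extend Kharlamov's formula to all $n$ (Theorem~\ref{th1}). The main result (Theorem~\ref{th4}) is that $\vk$ is everywhere non-degenerate if and only if $k_a>\Lambda k_{a+1}$ for all $a<\ell$ and, for odd $n$, $k_\ell>0$. Here
\begin{equation}\label{Lam}
\Lambda=\frac{J_1+J_2}{J_{n-1}+J_n}\,\Lambda_0,\qquad \Lambda_0=\sqrt{\frac{J_1J_2}{J_{n-1}J_n}}.
\end{equation}
For $n=3$ this is Kharlamov's theorem, and for $\Lambda=1$ it is Lerman's theorem for the maximal torus of $SO(n)$.

We also treat non-commutative symmetry groups. The same inequalities remain necessary, and they are sufficient whenever the non-zero eigenvalues of the momentum are simple. For multiple eigenvalues we show that sufficiency can fail. In that case we do not obtain a criterion for each individual body, but we find the optimal condition in terms of $J_1/J_n$ (Theorem~\ref{th5}).

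\section{Rigid body with symmetry}
A position of a rigid body with a fixed point in $\bR^n$ is a matrix $Q\in SO(n)$. The \textbf{mass tensor} $J$ is the matrix of second moments of the mass distribution \cite{FedKoz}. We suppose that the body does not lie in a hyperplane through the fixed point, so that in principal axes
\begin{equation*}
J=\diag(J_1,\dots,J_n),\qquad J_1\ge\dots\ge J_n>0 .
\end{equation*}
For $n=3$ the moments of inertia are $I_1=J_2+J_3$, etc., and positivity of $J$ amounts to the strict triangle inequalities.

We identify a velocity $\dot Q=\xi Q$ with $\xi\in\so(n)$ and put $S=QJQ^T$, $\sg=S^{1/2}$. The standard scalar product on $\so(n)$ is $(\xi,\eta)=\frac12\tr(\xi\eta^T)$. The metric $m$ of the kinetic energy is
\begin{equation}\label{metric}
\bb{\xi,\eta}=\tr(\xi S\eta^T)=(S\xi+\xi S,\eta).
\end{equation}
As $Q$ varies, $S$ runs over all symmetric matrices with the spectrum of $J$.

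Let $G\subset SO(n)$ be a closed connected subgroup with the Lie algebra $\mg$. It acts by left translations, which preserve $m$, and we suppose that it preserves the potential $V$. Denote by $p:SO(n)\to\tl M$ the quotient map. The momentum is the orthogonal projection of $S\xi+\xi S$ to $\mg$ in the standard product. We fix its value $\mu\ne0$ in the centre of $\mg$. This is the case in which the reduced phase space is $T(\tl M)$; for a torus all values are central.

The \textbf{horizontal space} $\cH$ at $Q$ is the orthogonal complement of $\mg$ in the metric \eqref{metric}. The connexion form $\mh$ is the projection to $\mg$ along $\cH$. Define $N=N(Q)\in\mg$ by
\begin{equation}\label{N}
\bb{N,\zeta}=(\mu,\zeta)\quad\text{for all }\zeta\in\mg ,
\end{equation}
and consider the 1-form
\begin{equation}\label{alpha}
\alpha=(\mu,\mh)=\bb{N,\cdot\,}=\tr(NQJ\,\rmd Q^T).
\end{equation}
We use the following reduction theorem (\cite[Theorem 5]{Kh} for $\dim G=1$, and \cite[Section 4.3]{Abra}, \cite{Kummer} in general). The projections of motions with momentum $\mu$ are exactly the motions of the system with gyroscopic forces $(\tl M,\tl m,\tl V,\vk)$, where $\tl m$ is induced by $m|_\cH$ and
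\begin{equation*}
\tl V\circ p=V+\tfrac12\bb{N,N},\qquad p^*\vk=\rmd\alpha .
\end{equation*}
The form $\vk$ does not depend on $V$. It is closed, so it is symplectic exactly when it is non-degenerate at every point.

The distinct positive eigenvalues $k_1>\dots>k_s$ of the Hermitian matrix $i\mu$ will be called the \textbf{frequencies} of $\mu$. Let $W_a\subset\bC^n$ be the corresponding eigenspaces and $r_a=\dim W_a$ the \textbf{multiplicities}. We have the orthogonal decomposition
\begin{equation*}
\bR^n=E_0\oplus E_1\oplus\dots\oplus E_s,\qquad E_0=\ker\mu,\quad E_a\otimes\bC=W_a\oplus\overline{W}_a\quad(a\ge1),
\end{equation*}
and $\mu=\sum k_aj_a$, where $j_a$ is an orthogonal complex structure on $E_a$ extended by zero. The projector to $E_a$ is denoted by $\pi_a$. The stabilizer of $\mu$ in $SO(n)$ is the connected group
\begin{equation*}
G_\mu=U(r_1)\times\dots\times U(r_s)\times SO(E_0)\supset G .
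\end{equation*}

\begin{propos}\label{pr1}
The cohomology class of $\vk$ does not depend on $J$. If $G\ne G_\mu$, then $\vk$ is not symplectic for any body.
\end{propos}
\begin{proof}
The forms $\alpha$ and $\alpha_0=(\mu,\cdot\,)$ are $G$-invariant and agree on vertical vectors. So their difference descends to $\tl M$, and $\vk$ is cohomologous to the form $\vk_0$ defined by $p^*\vk_0=\rmd\alpha_0$. The latter is pulled back from the quotient of $SO(n)$ by $G_\mu$. If $G\neq G_\mu$, this quotient has smaller dimension than $\tl M$. Then no power of $\vk$ has a non-zero integral over the closed manifold $\tl M$.
\end{proof}

Thus only the case $G=G_\mu$ needs to be studied. Then $\tl M$ is the adjoint orbit of $\mu$, and $\vk_0$ is its Kirillov form.

\section{The form of gyroscopic forces}
We give two descriptions of $\vk$, a real and a complex one.

\begin{propos}\label{pr2}
On $\cH$ the form $\rmd\alpha$ coincides with the skew-symmetric form
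\begin{equation}\label{B}
B(\xi,\eta)=2\tr(N\xi S\eta^T)=2\bigl(\sg^{-1}N\sg^{-1},[\sg\xi\sg,\sg\eta\sg]\bigr).
\end{equation}
The kernel of $B$ on $\so(n)$ consists of those $\xi$ for which $\sg\xi\sg$ commutes with $\sg^{-1}N\sg^{-1}$, i.e., $N\xi S=S\xi N$.
\end{propos}
\begin{proof}
Differentiating \eqref{alpha} gives
\begin{equation*}
\rmd\alpha(\xi,\eta)=\bb{\rmd N(\xi),\eta}-\bb{\rmd N(\eta),\xi}+\tr(N\xi S\eta^T)-\tr(N\eta S\xi^T).
\end{equation*}
The first two terms vanish on $\cH$, since $\rmd N$ takes values in $\mg$. By transposition, $\tr(N\eta S\xi^T)=-\tr(N\xi S\eta^T)$, which yields both expressions in \eqref{B}. The description of the kernel follows from the invariance of the standard product.
\end{proof}

Let first $G=T$ be a \textbf{maximal torus}. It consists of the rotations in $\ell=[n/2]$ mutually orthogonal planes. When speaking of $T$, we denote by $\pi_a$ the projectors to these planes and by $j_a$ the rotations through the right angle in them, extended by zero. We number and orient the planes so that
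\begin{equation}\label{torus}
\mu=k_1j_1+\dots+k_\ell j_\ell,\qquad k_1\ge\dots\ge k_\ell\ge0 .
\end{equation}
Since $\bb{j_a,j_b}=0$ for $a\ne b$, we get from \eqref{N}
\begin{equation}\label{nu}
N=\sum\nu_aj_a,\qquad \nu_a=k_a/A_a,\qquad A_a=\tr(\pi_aS).
\end{equation}
Put $2d=\dim\tl M$. Let $o$ be the volume form on $\tl M$ induced by the standard product, and let $\Gamma$ be the $\ell\times\ell$ matrix with the entries
\begin{equation*}
\Gamma_{ab}=\tr\bigl(\pi_aS^{-1}(NS^{-1})^{2b-2}\bigr).
\end{equation*}

\begin{theorem}\label{th1}
For $G=T$ and a suitable orientation of $\tl M$ we have $\vk^d/d!=\rho\,o$, where
\begin{equation}\label{rho}
\rho=2^d(\det J)^\ell\det\Gamma\cdot
\begin{cases}
\prod_a k_aA_a^{-2}, & n=2\ell+1,\\[1mm]
\prod_a A_a^{-1}, & n=2\ell .
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Write $\mh=\sum\mh_aj_a$, where $\mh_a=\bb{j_a,\cdot\,}/A_a$. The $j_a$ are orthonormal in the standard product and $\mh_a(j_b)=\delta_{ab}$. Therefore $\rho$ is the ratio of $(\rmd\alpha)^d\wedge\mh_1\wedge\dots\wedge\mh_\ell/d!$ to the standard volume form of $\so(n)$. This product depends only on the restriction of $\rmd\alpha$ to $\cH$, so we can replace $\rmd\alpha$ by $B$.

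Pass to the variable $X=\sg\xi\sg$. The determinant of this substitution is $(\det J)^{(n-1)/2}$. Write
\begin{equation*}
\sg^{-1}N\sg^{-1}=\sum\lambda_cf_c,\qquad f_c=Rj_cR^T,\quad R\in SO(n),\quad\lambda_c\in\bR .
\end{equation*}
In the new variable the $f_c$ lie in the kernel of \eqref{B}. By the root decomposition of $\so(n)$, the Pfaffian of \eqref{B} on their orthogonal complement is $2^dP$, where
\begin{equation*}
P=\Delta\prod\lambda_c\quad(n\text{ odd}),\qquad P=\Delta\quad(n\text{ even}),\qquad \Delta=\prod_{b<c}(\lambda_b^2-\lambda_c^2).
\end{equation*}
Conjugation by $R$ preserves orientation, so the sign is fixed by one choice of orientation. Hence
\begin{equation*}
\rho=2^d(\det J)^{(n-1)/2}P\det C\Big/\prod A_a,\qquad C_{ac}=\tr(j_a^T\sg f_c\sg^{-1}).
\end{equation*}
On the other hand, $j_a^TN=\nu_a\pi_a$, and so
\begin{equation*}
\nu_a\Gamma_{ab}=\tr\bigl(j_a^T(NS^{-1})^{2b-1}\bigr)=\sum_cC_{ac}\lambda_c(-\lambda_c^2)^{b-1}.
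\end{equation*}
Vandermonde's formula gives $\det\Gamma\prod\nu_a=\Delta\det C\prod\lambda_c$. This proves \eqref{rho} for odd $n$. For even $n$, comparing the Pfaffians of $N$ and $\sg^{-1}N\sg^{-1}$, we find $\prod\lambda_c=(\det J)^{-1/2}\prod\nu_a$. This proves \eqref{rho} for $k_\ell>0$, and by continuity in all cases.
\end{proof}

Let $n=3$, and let $\gamma_1,\gamma_2,\gamma_3$ be the components of the unit vertical vector in the body. Then \eqref{rho} becomes
\begin{equation*}
\rho=k_1\,\frac{2J_1I_1\gamma_1^2+2J_2I_2\gamma_2^2+2J_3I_3\gamma_3^2}{(I_1\gamma_1^2+I_2\gamma_2^2+I_3\gamma_3^2)^2}.
\end{equation*}
Since $2J_1=I_2+I_3-I_1$, etc., this is formula (76) of \cite{Kh}.

Let $n=4$, and suppose that $S$ preserves both planes, with the eigenvalues $x_1,x_2$ in the first and $y_1,y_2$ in the second. Then $\Gamma_{11}=A_1/(x_1x_2)$ and $\Gamma_{12}=-\nu_1^2\Gamma_{11}/(x_1x_2)$. The second row is similar, and
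\begin{equation}\label{rho4}
\rho=4\left[\frac{k_1^2y_1y_2}{(x_1+x_2)^2}-\frac{k_2^2x_1x_2}{(y_1+y_2)^2}\right].
\end{equation}

Now let $\mu$ be arbitrary and $G=G_\mu$. The matrix $J$ defines a Hermitian metric on $\bC^n$, and hence a K\"ahler form $\omega_J$ on each complex Grassmannian. In terms of a matrix $F$ whose columns form a basis of the subspace,
\begin{equation*}
\omega_J=i\partial\bar\partial\log\det(F^*JF).
\end{equation*}
The formula $\Phi_a(p(Q))=Q^TW_a$ defines a map of $\tl M$ to the Grassmannian of $r_a$-planes.

For $\xi\in\so(n)$ let $\xi_a:W_a\to\bC^n/W_a$ be the induced operator. The Hermitian metric $S$ gives the restricted metric on $W_a$ and the quotient metric on $\bC^n/W_a$. Denote by $\bb{\,,}_S$ the corresponding Hilbert--Schmidt product of such operators, antilinear in the first argument.

\begin{propos}\label{pr3}
For $G=G_\mu$ we have $\vk=\sum k_a\Phi_a^*\omega_J$. Equivalently, for all $\xi,\eta\in\so(n)$
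\begin{equation}\label{complex}
\rmd\alpha(\xi,\eta)=2\sum_{a=1}^sk_a\im\bb{\xi_a,\eta_a}_S .
\end{equation}
\end{propos}
\begin{proof}
Let the columns of $Z_a$ form a basis of $W_a$ with $Z_a^*Z_a=2\,{\rm Id}$. Then
\begin{equation*}
N=\sum k_a\im\bigl(Z_a(Z_a^*SZ_a)^{-1}Z_a^*\bigr),
\end{equation*}
where the imaginary part is taken entrywise. Indeed, this matrix lies in $\mg$ and satisfies $NZ_a=-ik_aZ_a(Z_a^*SZ_a)^{-1}$. Therefore
\begin{equation*}
Z_a^*(SN+NS)Z_a=-2ik_a\,{\rm Id}=Z_a^*\mu Z_a,\qquad \pi_0(SN+NS)\pi_0=0,
\end{equation*}
which is \eqref{N}. Putting $F_a=Q^TZ_a$, we obtain from \eqref{alpha}
\begin{equation*}
\alpha=\sum k_a\im\tr\bigl((F_a^*JF_a)^{-1}F_a^*J\,\rmd F_a\bigr).
\end{equation*}
The trace here is the pull-back of $\partial\varphi$, where $\varphi=\log\det(F^*JF)$, and $\rmd\im\partial\varphi=i\partial\bar\partial\varphi$. This proves the first assertion. On the tangent space ${\rm Hom}(W,\bC^n/W)$ of the Grassmannian, $\omega_J$ is twice the imaginary part of the Hilbert--Schmidt product defined by $J$. Transport by $Q$ takes $J$ to $S$ and the image of $\xi$ in this tangent space to $-\xi_a$. This gives \eqref{complex}.
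\end{proof}

\begin{theorem}\label{th2}
Let $\mu$ have only one frequency, of any multiplicity, and let $G=G_\mu$. Then $\vk$ is a K\"ahler form for every body.
\end{theorem}
\begin{proof}
The stabilizer of $W_1$ in $SO(n)$ is $G_\mu$. Hence $\Phi_1$ identifies $\tl M$ with a connected component of the manifold of $r_1$-planes isotropic for the quadratic form $z^Tz$. This is a complex submanifold of the Grassmannian, and $\vk$ is the restriction of $k_1\omega_J$ to it.
\end{proof}

In particular, the Poisson sphere is the conic $z^Tz=0$ in $\bC P^2$. Kharlamov's positive function is the density, on this conic, of the Fubini--Study form of the mass tensor.

\section{Criterion of non-degeneracy}
Let $G=G_\mu$. With $\Lambda\ge1$ given by \eqref{Lam}, we consider the inequalities
\begin{equation}\label{crit}
k_a>\Lambda k_{a+1},\qquad a=1,\dots,s-1 .
\end{equation}

The objects $\mg,\cH,N,B$ at a given point are determined by the pair $(S,\mu)$. We call this pair \textbf{degenerate} if $B|_\cH$ has a non-zero kernel, i.e., if $\vk$ is degenerate at $p(Q)$.

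\begin{lemma}\label{lem1}
Let $U\subset\bR^n$ be invariant under $S$ and $\mu$. If the pair $(S|_U,\mu|_U)$ is degenerate, then so is $(S,\mu)$.
\end{lemma}
\begin{proof}
Let $\mg',\cH',N',B'$ correspond to $U$, and let $N''$ correspond to $U^\perp$. We regard $\so(U)$ as a subalgebra of $\so(n)$ and write $\eta_U$ for the diagonal $U$-block of $\eta\in\so(n)$. The map $\eta\mapsto\eta_U$ takes $\mg$ onto $\mg'\subset\mg$, and $\bb{\xi,\eta}=\bb{\xi,\eta_U}$ for $\xi\in\so(U)$. The same holds for $U^\perp$. It follows that $N=N'+N''$, that $\cH'\subset\cH$, and that $\eta_U\in\cH'$ for $\eta\in\cH$. By \eqref{B}, $B(\xi,\eta)=B'(\xi,\eta_U)$ for $\xi\in\so(U)$. So the kernel of $B'|_{\cH'}$ lies in the kernel of $B|_\cH$.
\end{proof}

\begin{propos}\label{pr4}
If $\vk$ is symplectic, then \eqref{crit} holds, whatever the multiplicities are.
\end{propos}
\begin{proof}
Suppose that $k_a\le\Lambda k_{a+1}$. Let $U$ be the sum of a $\mu$-invariant plane in $E_a$ and a $\mu$-invariant plane in $E_{a+1}$. Consider the function $\rho$ of the four-dimensional problem on the connected set of all symmetric operators on $U$ with the eigenvalues $J_1,J_2,J_{n-1},J_n$. By \eqref{rho4}, $\rho\le0$ for $(x_1,x_2,y_1,y_2)=(J_1,J_2,J_{n-1},J_n)$, while $\rho>0$ for $(x_1,x_2,y_1,y_2)=(J_{n-1},J_n,J_1,J_2)$. Hence $\rho$ vanishes at some operator of this set. Extend it to $\bR^n$, placing the remaining eigenvalues of $J$ in $U^\perp$, and apply Lemma~\ref{lem1}.
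\end{proof}

To prove the converse we must exclude degeneration at all positions of the body, including those at which $S$ couples all the planes. This is done by the following inequality. Let $\|X\|^2=\tr(XX^T)$. For a matrix $Y$ denote by $Y_{ba}:E_a\to E_b$ its block $\pi_bY\pi_a$.

\begin{lemma}\label{lem2}
Let $E_1,\dots,E_s$ be two-dimensional and oriented by $j_1,\dots,j_s$. If $X\in\so(n)$ and $Y=\sg^{-1}X\sg$, then
\begin{equation}\label{key}
4\sum_{1\le a<b\le s}|\det Y_{ba}|\le\Lambda_0\|X\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\varepsilon_{ab}=\sgn\det Y_{ba}$. On the Euclidean space of all real $n\times n$ matrices $Z$ define the self-adjoint operators
\begin{equation*}
\cT Z=\sum_{a<b}\varepsilon_{ab}\,j_bZj_a^T,\qquad
\cA Z=\sum_{a<b}\varepsilon_{ab}\,(\sg^{-1}j_b\sg^{-1})\,Z\,(\sg j_a^T\sg).
\end{equation*}
On each block $\cT$ is either an isometry or zero, so $\|\cT\|\le1$. Since $Y_{ba}j_aY_{ba}^T=(\det Y_{ba})j_b$, we have
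\begin{equation}\label{AX}
\tr\bigl((\cA X)X^T\bigr)=\tr\bigl((\cT Y)Y^T\bigr)=2\sum_{a<b}|\det Y_{ba}| .
\end{equation}

Let us show that $\|\cA\|\le\Lambda_0$. In an orthonormal basis in which $\sg=\diag(\sg_1,\dots,\sg_n)$, $\sg_i=\sqrt{J_i}$, put
\begin{equation*}
R_\pm=\diag(\pm1,1,\sg_3/\sg_2,\dots,\sg_n/\sg_2),\qquad c_\pm=\tfrac12\sg_2(\sg_2\pm\sg_1).
\end{equation*}
The $R_\pm$ are symmetric contractions, and $|c_+|+|c_-|=\sqrt{J_1J_2}$. Every $f\in\so(n)$ has $f_{11}=0$, and comparing the other entries we see that
\begin{equation*}
\sg f\sg=c_+R_+fR_++c_-R_-fR_- .
\end{equation*}
In the same way $\sg^{-1}f\sg^{-1}=c'_+R'_+fR'_++c'_-R'_-fR'_-$, with symmetric contractions $R'_\pm$ and $|c'_+|+|c'_-|=1/\sqrt{J_{n-1}J_n}$. These coefficients and contractions do not depend on $f$. Therefore
\begin{equation*}
\cA Z=\sum_{u,v\in\{+,-\}}c'_uc_v\,R'_u\,\cT(R'_uZR_v)\,R_v ,
\end{equation*}
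and the bound $\|\cA\|\le\Lambda_0$ follows.

Now let $\tau Z=Z^T$. The matrix $\cA\tau\cA Z$ is a linear combination of the terms
\begin{equation*}
\sg^{-1}j_bj_{a'}\sg\,Z^T\sg^{-1}j_{b'}^Tj_a^T\sg,\qquad a<b,\quad a'<b'.
\end{equation*}
Such a term vanishes unless $b=a'$ and $b'=a$, which is impossible. Thus the self-adjoint operators $\cA$ and $\cA'=\tau\cA\tau$ satisfy $\cA\cA'=0$. Their images are orthogonal, so $\|\cA+\cA'\|=\|\cA\|\le\Lambda_0$. Since $\tau X=-X$, their quadratic forms take the same value \eqref{AX} at $X$. Adding these two values gives \eqref{key}.
\end{proof}

\begin{theorem}\label{th3}
Let $G=G_\mu$ and let all frequencies of $\mu$ be simple, the dimension of $\ker\mu$ being arbitrary. Then $\vk$ is symplectic if and only if \eqref{crit} holds.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{pr4}. Suppose that \eqref{crit} holds. In our case $\mg=\so(E_0)\oplus\dots\oplus\so(E_s)$, and $N$ is given by \eqref{nu} with $a=1,\dots,s$. The trace of $S$ on a plane lies between $J_{n-1}+J_n$ and $J_1+J_2$. Hence there exists $q\ge0$ such that
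\begin{equation}\label{q}
\nu_b/\nu_a\le q<1/\Lambda_0\quad\text{for all }1\le a<b\le s .
\end{equation}

We claim that $\cH\cap\ker B=0$. Take $\xi$ in this intersection and put $X=\sg\xi\sg$, $Y=\xi S=\sg^{-1}X\sg$. The condition $\xi\in\cH$ means that $\tr(Y\zeta^T)=0$ for all $\zeta\in\mg$. So all diagonal blocks $Y_{00},\dots,Y_{ss}$ are symmetric, and $\tr Y_{aa}^2\ge0$. By Proposition~\ref{pr2}, the condition $\xi\in\ker B$ means that $NY+Y^TN=0$. In blocks, for $a,b\ge1$,
\begin{equation*}
Y_{a0}=0,\qquad Y_{ab}=\frac{\nu_b}{\nu_a}\,j_aY_{ba}^Tj_b ,
\end{equation*}
whence $\tr(Y_{ab}Y_{ba})=-2(\nu_b/\nu_a)\det Y_{ba}$. The matrices $X$ and $Y$ are similar, so Lemma~\ref{lem2} gives
\begin{equation*}
\|X\|^2=-\tr Y^2=-\sum_{a=0}^s\tr Y_{aa}^2+4\sum_{1\le a<b\le s}\frac{\nu_b}{\nu_a}\det Y_{ba}\le q\Lambda_0\|X\|^2 .
\end{equation*}
By \eqref{q}, $X=0$, and the claim is proved.

The skew-symmetric matrix $\sg^{-1}N\sg^{-1}$ has rank $2s$. It commutes with the rotations in $s$ mutually orthogonal invariant planes and with all rotations of its kernel. Therefore
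\begin{equation*}
\dim\ker B\ge s+\dim\so(n-2s)=\dim\mg={\rm codim}\,\cH .
\end{equation*}
Together with the claim this gives $\so(n)=\cH\oplus\ker B$. A bilinear skew-symmetric form is non-degenerate on any complement of its kernel, so $\vk$ is non-degenerate at $p(Q)$.
\end{proof}

We can now give the complete answer for a field with toric symmetry.

\begin{theorem}\label{th4}
Let $G=T$ be a maximal torus of $SO(n)$, $n\ge3$, and let the momentum be written as in \eqref{torus}. For any body, the form of gyroscopic forces is everywhere non-degenerate if and only if
\begin{equation*}
k_a>\frac{(J_1+J_2)\sqrt{J_1J_2}}{(J_{n-1}+J_n)\sqrt{J_{n-1}J_n}}\;k_{a+1},\qquad a=1,\dots,\ell-1,
\end{equation*}
and, in the case of odd $n$, $k_\ell>0$.
\end{theorem}
\begin{proof}
The equality $G_\mu=T$ holds exactly when $k_1>\dots>k_\ell$ and, for odd $n$, $k_\ell>0$. It is necessary for non-degeneracy by Proposition~\ref{pr1}, and it follows from the stated conditions because $\Lambda\ge1$. When it holds, the frequencies are the non-zero $k_a$ and are simple. It remains to apply Theorem~\ref{th3}.
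\end{proof}

\section{Multiple frequencies}
In this section $G=G_\mu$ and the multiplicities are arbitrary.

\begin{theorem}\label{th5}
Let $\chi\ge1$. The form $\vk$ is symplectic for all bodies with $J_1\le\chi J_n$ if and only if
\begin{equation}\label{pinch}
k_a>\chi^2k_{a+1},\qquad a=1,\dots,s-1 .
\end{equation}
In particular, it is symplectic for all bodies if and only if $\mu$ has only one frequency.
\end{theorem}
\begin{proof}
If $s\ge2$, then $n\ge4$, and there is a body with $J_1=J_2=\chi$, $J_{n-1}=J_n=1$. For this body $\Lambda=\chi^2$, so \eqref{pinch} is necessary by Proposition~\ref{pr4}.

For sufficiency we show that $\vk$ tames the standard complex structure of the orbit. Put $W_{-a}=\overline W_a$, $k_{-a}=-k_a$, $W_0=E_0\otimes\bC$, $k_0=0$. Take $\xi\ne0$ orthogonal to $\mg$ in the standard product, and let $\xi^{ba}:W_a\to W_b$ be its complex blocks, so that $\xi^{aa}=0$. Define $\eta$ by
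\begin{equation*}
\eta^{ba}=i\sgn(k_a-k_b)\,\xi^{ba}.
\end{equation*}
The multiplier is replaced by its conjugate both under $(a,b)\mapsto(b,a)$ and under $(a,b)\mapsto(-a,-b)$. Hence $\eta$ is skew-Hermitian and real, i.e., $\eta\in\so(n)$.

For $a\ge1$ write $\xi_a=\xi_a^++\xi_a^-$, where $\xi_a^+$ collects the blocks with $k_b<k_a$ and $\xi_a^-$ those with $k_b>k_a$. Then $\eta_a=i(\xi_a^+-\xi_a^-)$, and \eqref{complex} gives
\begin{equation*}
\tfrac12\rmd\alpha(\xi,\eta)=\sum_{a=1}^sk_a\bigl(\|\xi_a^+\|_S^2-\|\xi_a^-\|_S^2\bigr).
\end{equation*}
The metrics defined by $S$ on $W_a$ and on $\bC^n/W_a$ lie between $J_n$ and $J_1$ times the standard ones. So $\|\cdot\|_S^2$ lies between $\chi^{-1}$ and $\chi$ times the square of the standard Hilbert--Schmidt norm. Since $\|\xi^{ab}\|=\|\xi^{ba}\|$, we obtain
\begin{equation*}
\tfrac12\rmd\alpha(\xi,\eta)\ge\sum_{1\le a<b}\Bigl(\frac{k_a}{\chi}-\chi k_b\Bigr)\|\xi^{ba}\|^2+\sum_{a\ge1,\;b\le0}\frac{k_a}{\chi}\|\xi^{ba}\|^2 .
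\end{equation*}
By \eqref{pinch} all coefficients are positive. The blocks on the right cannot all vanish, since otherwise $\xi$ would vanish on $E_1,\dots,E_s$ and lie in $\so(E_0)\subset\mg$. Thus $\rmd\alpha(\xi,\eta)>0$.
\end{proof}

For bodies with $J_1=J_2$ and $J_{n-1}=J_n$ we have $\Lambda=(J_1/J_n)^2$. So for them \eqref{crit} is the exact criterion with any multiplicities. For general bodies this is false, and simplicity of the frequencies cannot be omitted from Theorem~\ref{th3}.

\begin{propos}\label{pr5}
Fix $n$ and the multiplicities $r_1,\dots,r_s$, and suppose that $r_a\ge2$ for some $a<s$. Let $J=\diag(L,3,\dots,3,1,1)$ with $L\ge3072$. Then there is a momentum with these multiplicities which satisfies \eqref{crit} and $k_a/k_{a+1}>L^2/64$, but for which $\vk$ is not symplectic.
\end{propos}
\begin{proof}
Take orthonormal vectors $z_0,z_1\in W_a$ and $z_2\in W_{a+1}$. Let $U$ be the six-dimensional space spanned by their real and imaginary parts. Put $L_\pm=(L\pm3)/2$ and define a real symmetric operator $S$ by
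\begin{equation*}
Sz_0=L_+z_0+L_-\bar z_0,\quad Sz_1=2z_1+z_2,\quad Sz_2=z_1+2z_2,\quad S|_{U^\perp}=3\,{\rm Id}.
\end{equation*}
It has the spectrum of $J$. By Lemma~\ref{lem1} it suffices to work in $U$.

The reflection changing the sign of $z_0,\bar z_0$ commutes with $S$ and $\mu$. Therefore the even and odd parts of $\so(U)$ are orthogonal with respect to $\rmd\alpha$. Modulo $\mg$, the odd part consists of the operators
\begin{equation*}
\xi z_0=u\bar z_1+v\bar z_2+\bar wz_2,\qquad \xi z_1=-u\bar z_0,\qquad \xi z_2=-v\bar z_0-wz_0,
\end{equation*}
where $(u,v,w)\in\bC^3$. In the metric $S$ the vectors $z_0,z_1$ are orthogonal, with squared lengths $L_+$ and $2$. Modulo their span, $\bar z_0$ and $z_2$ have squared lengths $3L/L_+$ and $3/2$. By \eqref{complex}, on the odd part $\rmd\alpha$ is $k_{a+1}$ times the imaginary part of the Hermitian form
\begin{multline*}
t\Bigl[\bigl(2+\tfrac32L\bigr)|u|^2+2\re(\bar uv)+2|v|^2-\tfrac32|w|^2\Bigr]\\
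+L_+|v|^2+2L_-\re(\bar vw)+L_+|w|^2,\qquad t=\frac{2k_a}{L_+k_{a+1}}.
\end{multline*}
The minus sign appears because $\xi z_0$ contains $\bar w$. Eliminating $u$, we see that this form is degenerate when
\begin{equation*}
3L+\bigl(\beta-\tfrac32\bigr)L_+t-\tfrac32\beta t^2=0,\qquad \beta=2-\frac{2}{4+3L}>\frac{24}{13}.
\end{equation*}
This equation has a root $t>L_+(2/3-1/\beta)>L_+/8$. For the corresponding ratio of frequencies we have
\begin{equation*}
k_a/k_{a+1}>L_+^2/16>L_+\sqrt{3L}=\Lambda ,
\end{equation*}
because $L\ge3072$. Also $L_+^2/16>L^2/64$. It remains to choose all the other consecutive ratios greater than $\Lambda$.
\end{proof}

Thus, with multiple frequencies, the ratio needed for non-degeneracy can grow as $J_1^2$, the order allowed by \eqref{pinch}, while $\Lambda$ grows as $J_1^{3/2}$. We do not know the exact condition for a general individual body in this case. Nor do we know whether \eqref{crit} is sufficient for the only multiplicities not covered by Theorems~\ref{th2}, \ref{th3} and Proposition~\ref{pr5}, namely $r_1=\dots=r_{s-1}=1<r_s$ with $s\ge2$.

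\section{Geometry of the reduced system}
Under the conditions found above, the symplectic structure of the reduced configuration space does not depend on the body.

\begin{corol}
Let $G=G_\mu$. Suppose that either the frequencies are simple and satisfy \eqref{crit}, or \eqref{pinch} holds with $\chi=J_1/J_n$. Then a diffeomorphism of $\tl M$ isotopic to the identity takes $\vk$ to the Kirillov form $\vk_0$.
\end{corol}
\begin{proof}
Consider the mass tensors $J^t$, $0\le t\le1$. Both $J_1^t/J_n^t$ and $\Lambda(J^t)$ are non-decreasing in $t$, since $J_2\ge J_{n-1}$. By Theorem~\ref{th3} or Theorem~\ref{th5} we get a path of symplectic forms from $\vk_0$ to $\vk$. They are cohomologous by Proposition~\ref{pr1}. By Moser's theorem \cite{Moser}, such a path on a closed manifold is induced by an isotopy.
\end{proof}

Finally, consider the reduced motions with the energy $h$. In the region $\tl V<h$ introduce the metric $\tl m_h=2(h-\tl V)\tl m$. According to \cite[Theorem 2]{Kh}, the unit tangent vector $v$ and the curvature vector $w$ of a trajectory in this metric are related by
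\begin{equation*}
\tl m_h(w,\cdot\,)=-\vk(v,\cdot\,).
\end{equation*}
So the \textbf{inflection points}, at which $w=0$, are exactly the points where $v\in\ker\vk$. If $h>\max\tl V$, then every direction at every point is tangent to a trajectory with the energy $h$. This gives the following statement.

\begin{corol}
Let a rigid body in $\bR^n$ move in any smooth potential field invariant under a maximal torus. If the momentum satisfies the conditions of Theorem~\ref{th4}, then for every $h$ the reduced trajectories in the region $\tl V<h$ have no inflection points in the metric $\tl m_h$. If it does not, then for every $h>\max\tl V$ some reduced trajectory with the energy $h$ has an inflection point.
\end{corol}

\end{document}
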